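\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

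\title{Sums of a Prime and a Square in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Conjecture H of Hardy and Littlewood, on sums of a prime and a square,
in $\F[T]$ for an arbitrary fixed even $q$, including $q=2$. We prove the
predicted asymptotic formula, with a power saving, for every monic nonsquare $F$
of degree $n$ whose derivative is not divisible by the fourth power of a prime
of degree greater than $\delta n$. Here $\delta>0$ is an absolute constant. It
follows that every monic polynomial of large degree is the sum of a prime, a
square and a monomial of bounded degree. The proof combines Stickelberger's
theorem with an estimate for very short Kloosterman sums, on average over the
shift and uniform in the frequency.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a finite field with $q$ elements, and call a polynomial in $\F[T]$
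\emph{prime} if it is monic and irreducible. For a monic polynomial $F$ of
degree $n$, put
\[
 \mathcal{R}(F)=\#\{g\in\F[T] \mid \deg g<n/2,\ F-g^2 \text{ is prime}\}.
\]
We are interested in the size of $\mathcal{R}(F)$ when $q$ is a fixed power of
two and $n$ tends to infinity.

Over the integers, Hardy and Littlewood~\cite[Conjecture H]{HL} predicted that
every large nonsquare is the sum of a prime and a square, and they proposed an
asymptotic formula for the number of representations. The conjecture is open.
It is known for almost all integers, see~\cite{BPP,DH,Miech}, by averaging
arguments which do not identify the possible exceptions.

The polynomial problem was considered by Car~\cite{Car}. The closest earlier
result is due to Sawin and Shusterman~\cite{SS2} who, building on~\cite{SS1},
proved the Bateman--Horn conjecture for separable quadratic polynomials when
the characteristic $p$ is odd and $q>2^{10}3^2e^2p^4$. For large $q$ they allow
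the coefficients to be almost as large as the values, which is just short of the
range needed for Conjecture~H. Their estimates for short character sums are
nontrivial only for large $q$.

In characteristic two the polynomial $X^2+F$ is inseparable. Conrad, Conrad and
Gross~\cite{CCG}, following an example of Swan~\cite{Swan}, showed that the
usual heuristics can fail for inseparable polynomials. For $p=2$ their
periodicity theorem concerns polynomials in $X^4$. Correlations of the M\"obius
function in characteristic two were estimated in~\cite{Carmon}, in the limit
$q\to\infty$.

For even $q$ the congruence $g^2\equiv F$ has exactly one solution modulo each
prime, so Conjecture~H predicts $\mathcal{R}(F)\sim q^{\lceil n/2\rceil}/n$ for
all nonsquares $F$. Our main result, Theorem~\ref{thm:main}, gives an absolute
constant $\delta>0$ such that, for every even $q$,
\begin{equation}\label{eq:H}
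 \mathcal{R}(F)=\frac{q^{\lceil n/2\rceil}}{n}+O\big(q^{(1/2-\delta)n}\big)
\end{equation}
whenever $F'\neq0$ and no prime $P$ with $\deg P>\delta n$ satisfies
$P^4\mid F'$. The derivative $F'$ is always a square, and the condition holds,
for instance, whenever its square root is squarefree. It excludes an explicit
set of $O(q^{(1-\delta)n})$ polynomials of degree $n$. For the nonsquares in
this set we do not prove the conjecture.

The primes counted by $\mathcal{R}(F)$ are those of degree $n$ with derivative
$F'$. Thus~\eqref{eq:H} counts the primes in which all the coefficients of odd
index are prescribed. The theorem also allows us to prescribe a positive
proportion of the remaining coefficients.

We split the von Mangoldt function into three ranges as in~\cite{SS2}, and we
treat the middle range through Kloosterman fractions, an idea which goes back to
Hooley~\cite{Hooley}. As in~\cite{CCG,Swan}, we compute the M\"obius function by
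lifting the discriminant to characteristic zero. This leads to exponential sums
whose length is a small power of the modulus. The point is that the starting
points of these sums run over essentially all residue classes, so that an
estimate on average is enough, provided it is uniform in the other parameters.
We obtain such an estimate from the shifts by products of
Burgess~\cite{Burgess} and of Friedlander and Iwaniec~\cite{FI}. Small repeated
factors of the modulus are handled by differencing, in the manner
of~\cite{GR}.

Section~\ref{sec:prelim} fixes the notation and recalls some standard results.
In Section~\ref{sec:mobius} we write the M\"obius function as a product of local
factors. Section~\ref{sec:kloosterman} contains the estimate for short
Kloosterman sums, and Section~\ref{sec:cancel} applies it to sums of the
M\"obius function. We count the representations in Section~\ref{sec:count}.

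\section{Preliminaries}\label{sec:prelim}

From now on $q$ is even and $R=\F[T]$. We write $\cM_n$ for the set of monic
polynomials of degree $n$, $R_\ell$ for the set of polynomials of degree less
than $\ell$, and $|f|=q^{\deg f}$. The M\"obius and von Mangoldt functions are
$\mu$ and $\Lambda$, and $\E$ denotes a uniform average. Implied constants and
terms $o(n)$ may depend on $q$ and on fixed numerical parameters, but never on
the polynomials involved. We always assume that $n$ is large.

The places $v$ of $\F(T)$ are the primes and $\infty$, with
$\ord_\infty=-\deg$ and $\ord_\infty(dT)=-2$. Every $x\in\F(T)$ can be written
uniquely as
\[
 x=x_0^2+Tx_1^2,\qquad\text{and then}\qquad x'=x_1^2 .
\]
If $x$ is integral at a prime, then so are $x_0$ and $x_1$. A polynomial
$A^2+TB^2$ is squarefree if and only if $\gcd(A,B)=1$.

Let $\psi(a)=(-1)^{\Tr_{\F/\mathbb{F}_2}(a)}$. For a differential $\Omega$ put
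$\psi_v(\Omega)=\psi(\res_v\Omega)$, where the residue includes the trace down
to $\F$. The residue theorem says that $\prod_v\psi_v(\Omega)=1$. The Laurent
expansion of a square contains only even powers, so
\begin{equation}\label{eq:cartier}
 \psi_v(Tx^2\,dT)=\psi_v(x\,dT).
\end{equation}
For a monic squarefree $M$ and $a\in R/M$ we put
\[
 \Psi_M(a)=\psi\Big(\sum_{M(\beta)=0}a(\beta)\Big).
\]
Then $\Psi_M(a^2)=\Psi_M(a)$, and the maps $a\mapsto\Psi_M(ca)$ are all the
additive characters of $R/M$.

The first lemma is a form of the divisor bound, which follows from Rankin's
trick.

\begin{lemma}\label{lem:divisor}
Let $N\ne0$ have degree at most $n$ and $j$ distinct prime factors. Then
$C^j=q^{o(n)}$ for every fixed $C\ge1$, and there are $q^{o(n)}$ monic
polynomials of degree at most $2n$ all of whose prime factors divide $N$.
\end{lemma}

The next one is a standard consequence of Weil's theorem, see
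\cite[Chapter~4]{Rosen}.

\begin{lemma}\label{lem:weil}
If $\chi$ is a nontrivial Dirichlet character modulo $M$, then the sum of
$\chi(P)$ over the primes of degree $\ell$ is $O(q^{\ell/2}\deg M)$.
\end{lemma}

Suppose that a finite subgroup of $R$ acts on a finite set $\cX$. For
$t=(t_1,\dots,t_K)$ in this subgroup and a function $\Phi$ on $\cX$ we write
\[
 t_I=\sum_{i\in I}t_i,\qquad
 \Delta_t\Phi(\xi)=\prod_{I\subseteq\{1,\dots,K\}}\Phi(\xi+t_I).
\]
Applying the Cauchy--Schwarz inequality $K$ times gives the following bound.

\begin{lemma}\label{lem:cs}
Let $V_1,\dots,V_K$ be subgroups of the acting group, and let
$\omega,\Phi\colon\cX\to[-1,1]$, with $\omega$ invariant under $V_1$. Then
\[
 \Big|\sum_{\xi\in\cX}\omega(\xi)\Phi(\xi)\Big|^{2^K}
 \le(\#\cX)^{2^K-1}\sum_{\xi\in\cX}\E_{t\in V_1\times\dots\times V_K}
 \Delta_t\Phi(\xi).
\]
\end{lemma}

Finally, we need Stickelberger's theorem in the $2$-adic form given by
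Swan~\cite{Swan}. Let $\cO$ be the ring of integers of the unramified extension
of $\mathbb{Q}_2$ with residue field $\F$, and denote reduction by a bar. For
$a\in\cO$, the unit $1+4a$ is a square if and only if $\psi(\bar a)=1$.

\begin{lemma}\label{lem:swan}
Let $f\in\cO[T]$ be monic with squarefree reduction. Then
$\Disc f=u^2(1+4a)$ for some $u\in\cO^*$ and $a\in\cO$, and
$\mu(\bar f)=(-1)^{\deg f}\psi(\bar a)$.
\end{lemma}

\section{The M\"obius function in characteristic two}\label{sec:mobius}

We start by computing the discriminant modulo $8$. In the following formula the
roots are counted with multiplicity.

\begin{lemma}\label{lem:formula}
Let $f=A^2+TB^2$ be monic and squarefree, with $AB\ne0$. Then
$\mu(f)=\pm\psi(\Theta)$, where
\[
 \Theta=\sum_{A(\alpha)=0}\frac{\alpha A'(\alpha)^2}{B(\alpha)^2}
 +\sum_{B(\beta)=0}\left(\frac{\beta^3B'(\beta)^2}{A(\beta)^2}
 +\frac{\beta A'(\beta)}{A(\beta)}\right)
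\]
and the sign depends only on $q$, $\deg A$ and $\deg B$.
\end{lemma}

\begin{proof}
Lift $A$ and $B$ to $\cO[T]$, keeping their degrees and keeping $f$ monic. Up to
a sign depending on $\deg f$, the discriminant of $f$ is $\Res(f,B)^2\,\Pi$,
where $\Pi$ is the product of $f'/B^2$ over the roots of $f$. By
Lemma~\ref{lem:swan}, it is enough to prove that
\begin{equation}\label{eq:mod8}
 \Pi\equiv C+4\Theta\pmod 8 .
\end{equation}
Here and below $C,C_1,C_2$ are integers which depend only on the degrees.

We prove~\eqref{eq:mod8} with the coefficients of $A$ and $B$ as indeterminates,
in the ring which they generate over $\mathbb{Z}$, with the leading
coefficients and $\Res(A,B)$ inverted. Since $A(0)$ is not a zero divisor
modulo $8$, we may invert it too. Then $A$, $B$ and $f$ are pairwise comaximal.
We write $\res_A$, $\res_B$ and $\res_f$ for the sum of the residues of a
rational function at the roots of these polynomials.

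Put $a=A'/A$, $b=B'/B$ and $W=T(b-a)$. We have $f'\equiv B^2(1+2W)$ modulo $f$.
Hence the sum $s_j$ of $W^j$ over the roots of $f$ satisfies
\[
 \Pi\equiv1+2s_1+2(s_1^2-s_2)\pmod 8,\qquad
 s_j=\res_f H_j,
\]
where $H_j=W^j(1+2W)B^2/f$. We compute $s_1$ and $s_2$ from the other poles.
The residue of $H_j$ at infinity is an integer depending only on the degrees.
At the roots of $B$,
\[
 \res_BH_1=0,\qquad
 \res_BH_2=2\sum_{B(\beta)=0}\frac{\beta^3B'(\beta)^2}{A(\beta)^2}.
\]
At the roots of $A$ we use $B^2/f=1/T-A^2/(Tf)$. The second term contributes
nothing to $\res_AH_1$, and it contributes
$2\sum_\alpha\alpha A'(\alpha)^2/B(\alpha)^2$ to $\res_AH_2$. For the first term
we have
\begin{gather*}
 \res_A(W/T)=-\deg A,\qquad
 \res_A(W^2/T)=(\deg A)^2-2\res_A(Tab),\\
 \res_A(W^3/T)\equiv(\deg A)^3\pmod 2 .
\end{gather*}
The last congruence holds because $a^2\equiv a'$ and $b^2\equiv b'$ modulo $2$,
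so that $T^2(a^2b+ab^2)\equiv(T^2ab)'$. Moreover,
\[
 \res_A(Tab)=\deg A\deg B-\sum_{B(\beta)=0}\beta a(\beta).
\]
Altogether $s_1\equiv C_1$ and $s_2\equiv C_2+2\Theta$ modulo $4$, which
gives~\eqref{eq:mod8}.
\end{proof}

Given a nonzero $N\in R$, we denote by $M$ the product of the primes which
divide $N$ exactly once, and by $S$ the set formed by $\infty$ and the primes
whose square divides $N$. The next result moves all the terms of
Lemma~\ref{lem:formula} to these places.

\begin{theorem}\label{thm:local}
Let $f=g^2+TN^2$ be monic, with $g\neq0$ and $\gcd(g,N)=1$, and let $e$ be a
monic divisor of $f$. Put
\[
 x=\frac ge,\qquad y=ex',\qquad G=\frac{Ty^2}{N^2}+\frac{TN'}{N}.
\]
Then
\[
 \mu(f)=\kappa\,\Psi_M\left(\frac{(y^2+TN'^2)^3}{N'^4g^2}\right)
 \prod_{v\in S}\psi_v\left(G\,\frac{dx}{x}\right),
\]
where $\kappa=\pm1$ depends only on $N$, $e$, $x'$ and $\deg g$.
\end{theorem}

\begin{proof}
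We apply Lemma~\ref{lem:formula} with $A=g$ and $B=N$. By the residue theorem,
the first sum in $\Theta$ is the sum of the residues of $T(g'/N)^2\,dg/g$ at
$\infty$ and at the primes dividing $N$. As $g'=y+e'x$, this differential equals
\[
 \frac{Ty^2}{N^2}\left(\frac{dx}{x}+\frac{de}{e}\right)+\Omega,\qquad
 \Omega=\left(\frac{e'}{eN}\right)^2Tgg'\,dT .
\]
The other poles of $\Omega$ are roots $\epsilon$ of $e$, and $e$ is squarefree
and coprime to $N$. We have $g(\epsilon)=\sqrt{\epsilon}\,N(\epsilon)$, so the
residue of $\Omega$ at $\epsilon$ is
\[
 \frac{(Tgg')'(\epsilon)}{N(\epsilon)^2}=w+w^2,\qquad
 w=\frac{\sqrt\epsilon\,g'(\epsilon)}{N(\epsilon)}.
\]
This has absolute trace zero, so $\Omega$ can be omitted.

Next, $\sum_\beta\beta g'(\beta)/g(\beta)$ is the sum of the residues of
$(TN'/N)\,dg/g$ at the primes dividing $N$. The residue of this differential at
$\infty$ depends only on the degrees. We absorb it in $\kappa$, together with
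all the terms which contain $de/e$, and obtain
\[
 \mu(f)=\kappa\,\Psi_M\left(\frac{T^3N'^2}{g^2}\right)
 \prod_{P\mid M}\psi_P\left(G\frac{dx}x\right)
 \prod_{v\in S}\psi_v\left(G\frac{dx}x\right).
\]
Here we used that $N'$ vanishes at the multiple roots of $N$. Since $x'/x=y/g$
and $(x'/x)'=(x'/x)^2$, the residue of $G\,dx/x$ at a root of $M$ is the value
there of
\[
 \frac{y^3}{N'^2g}+\frac{Ty^4}{N'^2g^2}+\frac{Ty}{g}.
\]
Inside $\Psi_M$ we may square the first and the third terms. Adding
$T^3N'^2/g^2$ then gives $(y^2+TN'^2)^3/(N'^4g^2)$.
\end{proof}

The substitution $g\mapsto g+eh^2$ replaces $x$ by $x+h^2$ and does not change
$x'$, $y$ or $G$. As a function of $h$, the factor at $M$ is therefore the
summand of an incomplete Kloosterman sum.

\section{Short Kloosterman sums on average}\label{sec:kloosterman}

In this section $M$ is any monic squarefree polynomial. For $c,X\in R/M$ we put
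$\cK_M(c,X)=\Psi_M(c/X)$ if $X$ is a unit, and $\cK_M(c,X)=0$ otherwise. We fix
integers $K\ge0$ and $r\ge2$, and we suppose that
\[
 n/r\le\ell\le\deg M\le n .
\]
For $t\in R^K$ we define
\[
 \cB_t(c,X)=\E_{h\in R_\ell}\prod_{I\subseteq\{1,\dots,K\}}\cK_M(c,X+h+t_I),
 \qquad D_t=\gcd\Big(M,\prod_{I\ne\emptyset}t_I\Big).
\]
We first bound a high moment of these averages.

\begin{lemma}\label{lem:moment}
We have $\sum_{c,X\in R/M}\cB_t(c,X)^{2r}\le|M|\,|D_t|\,q^{o(n)}$.
\end{lemma}

\begin{proof}
Expand the power and sum over $c$. The result is at most
$|M|\,\E_{h_1,\dots,h_{2r}}\prod_{P\mid M}n_P$, where $n_P$ is the number of
$X\in R/P$ which solve
\[
 \sum_{j=1}^{2r}\sum_I\frac1{X+h_j+t_I}=0
\]
with no vanishing denominator. Let $Q$ be the product of the primes
$P\mid M/D_t$ modulo which this rational function vanishes identically. For
$P\nmid QD_t$ we have $n_P\le2^{K+1}r$. Hence
$\prod_Pn_P\le|Q||D_t|q^{o(n)}$. By Lemma~\ref{lem:divisor}, it is enough to
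show that a given $Q$ occurs with probability at most $|Q|^{-1}q^{o(n)}$.

Let $P\mid Q$. The $t_I$ are distinct modulo $P$ and form a subgroup, each coset
of which must contain an even number of the $h_j$. So, for at least $r$ indices
$j$, there are $i<j$ and $I$ with $h_j\equiv h_i+t_I\pmod P$. We fix these data
for all $P\mid Q$, which can be done in $q^{o(n)}$ ways. Then $h_j$ is
determined by $h_1,\dots,h_{j-1}$ modulo a divisor $Q_j$ of $Q$, and
$\sum_j\deg Q_j\ge r\deg Q$. Since $\deg Q_j\le r\ell$, the probability of these
congruences is at most
\[
 \prod_jq^{-\min(\ell,\deg Q_j)}\le\prod_j|Q_j|^{-1/r}\le|Q|^{-1}.\qedhere
\]
\end{proof}

Thus $\cB_t$ is large for at most about $|M|$ pairs $(c,X)$. Our application
involves about $|M|$ pairs, so this is not yet enough. The gain comes from
dilating the pairs. Let $\cA$ be the set of primes of degree $\ell$ which do not
divide $M$.

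\begin{theorem}\label{thm:kloosterman}
Suppose that $\deg D_t\le\ell/2$. For every function
$c\colon R/M\to(R/M)^*$ which is constant on the cosets of $R_\ell$,
\[
 \sum_{X\in R/M}\E_{a\in\cA}\big|\cB_t(c(X)/a,X/a)\big|
 \le|M|\,q^{-\ell/(4r)+o(n)} .
\]
\end{theorem}

\begin{proof}
The sum equals $\sum_{u,Y}w(u,Y)|\cB_t(u,Y)|$, where $w(u,Y)$ is the proportion
of $a\in\cA$ with $c(aY)=au$. Clearly $\sum w=|M|$. Let $m(u)$ be the number of
$X$ with $c(X)=u$. Then
\[
 \sum_{u,Y}w(u,Y)^2\le\sum_u\E_{a_1,a_2}\min\{m(a_1u),m(a_2u)\}
 \le\sum_u\Big(\E_a\sqrt{m(au)}\Big)^2,
\]
where $u$ runs over $(R/M)^*$. By Parseval's identity on this group, the last
sum is at most
\[
 \frac{1}{\#(R/M)^*}\Big(\sum_u\sqrt{m(u)}\Big)^2
 +|M|\max_{\chi\ne1}\big|\E_a\chi(a)\big|^2 .
\]
The function $c$ takes at most $|M|q^{-\ell}$ values, so
$(\sum_u\sqrt{m(u)})^2\le|M|^2q^{-\ell}$. Lemmas~\ref{lem:divisor}
and~\ref{lem:weil} now give $\sum w^2\le|M|q^{-\ell+o(n)}$. We conclude with
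Lemma~\ref{lem:moment} and H\"older's inequality in the form
\[
 \sum w|\cB_t|\le\Big(\sum w\Big)^{1-1/r}\Big(\sum w^2\Big)^{1/(2r)}
 \Big(\sum\cB_t^{2r}\Big)^{1/(2r)}.\qedhere
\]
\end{proof}

\section{Cancellation in sums of the M\"obius function}\label{sec:cancel}

Let $N\neq0$ with $\deg N<n/2$, let $M$ and $S$ be as in
Section~\ref{sec:mobius}, and let $0\le s<n/2$. We study sums over the set
\[
 \cP(n,s,N)=\left\{(e,g)\in\cM_s\times R\ \middle|\
 \begin{array}{l} g^2+TN^2\in\cM_n,\\ e\mid g^2+TN^2,\ \gcd(e,N)=1\end{array}
 \right\},
\]
which has at most $q^{n/2+o(n)}$ elements. To each pair we attach $x=g/e$, and
$x_1$, $y$, $G$ as before. The values of $x$ are evenly spread modulo the
divisors of $N$.

\begin{lemma}\label{lem:spread}
Let $M_0\mid N$. Each residue class modulo $M_0$ contains $x$ for
$O(q^{n/2}/|M_0|)$ pairs of $\cP(n,s,N)$.
\end{lemma}

\begin{proof}
We have $\deg x\le n/2-s$. Fix $x$ modulo $N$, and fix the terms of degree
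greater than $\deg N-s$ in its expansion at infinity. This can be done in
$O(q^{n/2}/|M_0|)$ ways. Let $(e,g)$ and $(\tilde e,\tilde g)$ be two pairs with
the same data, and write $g^2+TN^2=de$ and
$\tilde g^2+TN^2=\tilde d\tilde e$. The polynomial
\[
 d\tilde e+\tilde de=e\tilde e\left((x+\tilde x)^2
 +TN^2(1/e+1/\tilde e)^2\right)
\]
is divisible by $N^2$ and has degree at most $2\deg N+1$, so it takes at most
$q^2$ values. A common prime factor of $d$ and $e$ would divide $N$, so
$\gcd(d,e)=1$. Given $(e,g)$, each value therefore determines $\tilde e$ modulo
$e$. As $\tilde e$ is monic of degree $s$, it determines $\tilde e$, $\tilde d$
and $\tilde g$.
\end{proof}

Put $J=\lfloor(n-2s)/4\rfloor$. For an effective divisor
$\fd=\sum_v\fd_v[v]$ let
\[
 V(\fd)=\{h\in R\mid \deg h\le J-\fd_\infty,\
 \ord_Ph\ge\fd_P\text{ for all primes }P\}.
\]
This space has dimension $\max(0,J+1-\deg\fd)$. We write $[Q]$ for the divisor
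of zeros of a polynomial $Q$. The group $V([\infty])$ acts on $\cP(n,s,N)$ by
\[
 (e,g)\longmapsto(e,g+eh^2).
\]
Our main estimate allows any weight which is invariant under a large subgroup.

\begin{theorem}\label{thm:cancel}
For every $\theta\in(0,1/2]$ there is $\sigma=\sigma(\theta)>0$, independent of
$q$, with the following property. Suppose that $s\le(1/2-\theta)n$ and that all
the primes in $S$ have degree at most $\sigma n$. Let $\fd\ge[\infty]$ have
degree at most $\sigma n$, let $\omega\colon\cP(n,s,N)\to[-1,1]$ be invariant
under $V(\fd)$, and let $c_0\in R/M$. Then
\[
 \sum_{\substack{(e,g)\in\cP(n,s,N)\\ \gcd(g,N)=1}}
 \omega(e,g)\,\mu(g^2+TN^2)\,\Psi_M(c_0/g^2)=O\big(q^{(1/2-\sigma)n}\big).
\]
\end{theorem}

\begin{proof}
Choose $K_0$ with $L=2^{K_0}-1\ge100/\theta$, and put
\[
 K=(L+1)K_0+1,\qquad\rho=\frac{2^{-K-8}}L,\qquad
 \sigma=2^{-K-1}\rho,\qquad\lambda=\frac nL .
\]
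Then $J\ge40\lambda$ and $\sigma\le1/(2L^2)$. We call a sum \emph{negligible} if
its absolute value is at most $q^{(1/2-\rho)n+o(n)}$, and an event \emph{rare}
if its probability is at most $q^{-\rho n+o(n)}$.

We shall use the following observation. Let $\deg\fd'\le5\lambda$, and let $h$
be uniformly distributed in a coset of $V(\fd')$ in $\F(T)$. For $\fe\ge0$, the
$h$ which satisfy the conditions defining $V(\fd'+\fe)$ at the places of $\fe$
form at most one coset of $V(\fd'+\fe)$. Summing over $\fe$ with
Lemma~\ref{lem:divisor}, we see that
\begin{itemize}
\item[$(*)$] it is rare that $h$ satisfies these conditions for some $\fe$ which
is supported on $S$ and has degree greater than $\rho n$.
\end{itemize}

\smallskip
\emph{Step 1: regular pairs.} Define $c,X\in R/M$ by
\[
 c^4=\frac1{e^2}\left(\frac{(e^2x_1^4+TN'^2)^3}{N'^4}+c_0\right),\qquad X^2=x.
\]
We call a pair \emph{regular} if
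\begin{gather*}
 \deg g\ge n/2-\rho n,\qquad \deg x_1\ge J-\rho n,\\
 \sum_{P\in S}\ord_P(x_1)\deg P\le\rho n,\qquad \deg\gcd(c,M)\le\rho n .
\end{gather*}
The number of pairs which fail the first condition is negligible. For the other
conditions, note that the maps $g\mapsto g+eTl^2$, with $l\in V([\infty])$,
preserve $\cP(n,s,N)$ and replace $x_1$ by $x_1+l$. For random $l$ the second
condition rarely fails, and so does the third by $(*)$. For $Q\mid M$, the
congruence $c\equiv0\pmod Q$ leaves at most $12$ classes for $l$ modulo each
prime factor of $Q$, so the fourth condition also rarely fails. We may
therefore restrict the sum to regular pairs.

Let $\fr=(\lceil\rho n\rceil+1)[\infty]$. The action of $h\in V(\fr)$ preserves
$\deg g$, $x_1$, $c$, the sign $\kappa$ of Theorem~\ref{thm:local} and
regularity, and it sends $X$ to $X+h$. For $v\in S$ put
$\phi_v=\psi_v(G\,dx/x)$, except that $\phi_v=1$ if $v$ is a prime dividing $g$.
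By Theorem~\ref{thm:local}, we have to sum
\begin{equation}\label{eq:summand}
 \omega\,\kappa\,\cK_M(c,X)\prod_{v\in S}\phi_v\prod_{P\in S}\one_{P\nmid g}
\end{equation}
over the regular pairs.

\smallskip
\emph{Step 2: blocks of places.} Put $k_P=\ord_PN$ and
$k_\infty=\lceil n/2\rceil-\deg N+1$. Then $k_v\ge2$ for $v\in S$, and
$\sum_{v\in S}k_v\deg v=\lceil n/2\rceil+1-\deg M$. Let
\[
 b_v=\left\lfloor\frac{k_v}{2L+4}\right\rfloor,\qquad m_v=k_v-2Lb_v .
\]
These integers satisfy
\[
 \max(2,4b_v)\le m_v\le k_v,\qquad
 \frac{2k_v}{L+2}\le m_v\le\frac{2k_v}{L+2}+2L .
\]
In particular $Lm_v\ge k_v$ and, by the hypothesis on $S$,
$m_v\deg v\le2\lambda$. We can therefore partition $S$ greedily into possibly
empty blocks $S_0,\dots,S_L$ such that the divisors
$\fm_j=\sum_{v\in S_j}m_v[v]$ have degree at most $3\lambda$, and such that
either $S_0=S$ or $\deg\fm_0\ge\lambda$.

We distinguish Case I, in which $\deg M\ge\lambda$, from Case II, in which
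$\deg M<\lambda$. In Case II we have $\deg\fm_0\ge\lambda/2$.

In Case I, let $M_0$ be the product of the primes of $M$ which neither divide
$c$ nor occur in $\fd$. In Case II, let $M_0=1$. We expand the indicators
in~\eqref{eq:summand} as a sum of terms $\mu(Q)\one_{Q\mid g}$, except that in
Case II we leave those of the primes of $S_0$ unexpanded. The terms with
$\deg Q>\rho n$ are negligible. There are $q^{o(n)}$ choices of $M_0$ and $Q$, so
we fix them. Let $\cX$ be the set of regular pairs with this value of $M_0$, and
put
\[
 \fd_0=\fd+\fr+[QM/M_0].
\]
Then $\deg\fd_0\le2\lambda$, and the part of $\fd_0$ supported on $S$ has degree
at most $4\rho n$. The weight $\omega\kappa\one_{Q\mid g}\cK_{M/M_0}(c,X)$ is
invariant under $V(\fd_0)$. The rest of the summand is
\[
 \Phi=\cK_{M_0}(c,X)\prod_{v\in S}\phi_v\qquad\text{or}\qquad
 \Phi=\prod_{P\in S_0}\one_{P\nmid g}\prod_{v\in S}\phi_v
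\]
in Cases I and II, respectively. By Lemma~\ref{lem:cs} and the choice of
$\sigma$, it is enough to find subgroups $V_1,\dots,V_K$ of $V(\fd_0)$ for which
\begin{equation}\label{eq:goal}
 \sum_{(e,g)\in\cX}\E_{t\in V_1\times\dots\times V_K}\Delta_t\Phi(e,g)
\end{equation}
is negligible.

\smallskip
\emph{Step 3: removing a block.} Let $v\in S$, and assume that $v$ is not a
prime dividing $g$. Put $\nu_v(h)=\frac12\ord_v(h^2/x)$. At a prime this is
$\ord_vh$, while
\[
 J-\deg h-\rho n\le\nu_\infty(h)\le J-\deg h+1 .
\]
Hence $\nu_v(h)\ge\fe_v$ for all $h\in V(\fd_0+\fe)$. Using $\deg y\le n/2-1$
at infinity, we also have $\ord_v(G\,dx/x)\ge-2k_v$.

For any tuple $t$, the polynomial $\prod_I(Y+t_I^2)$ is additive in $Y$, with
linear coefficient $\prod_{I\neq\emptyset}t_I^2$. So $Z=\prod_I(x+t_I^2)$
satisfies
\begin{equation}\label{eq:dZ}
 Z'=x_1^2\prod_{I\ne\emptyset}t_I^2,\qquad
 \frac{dZ}{Z}=\frac{dx}{x}\prod_{I\ne\emptyset}\frac{t_I^2}{x+t_I^2}.
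\end{equation}
If $v\in S_j$ and $t$ consists of $K_0$ elements of $V(\fd_0+\fm_j)$, this gives
$\ord_v(G\,dZ/Z)\ge2Lm_v-2k_v\ge0$. Thus
$\Delta_t\phi_v=\psi_v(G\,dZ/Z)=1$. If instead $v$ is a prime dividing $g$, then
it divides every $g+et_I^2$, and again $\Delta_t\phi_v=1$. Further differencing
preserves this identity. Consequently, the places of $S_j$ disappear from
$\Delta_t\Phi$ as soon as $K_0$ of the $V_i$ lie in $V(\fd_0+\fm_j)$.

We fix indices $j(1),\dots,j(K-1)$ which take each of the values $0,\dots,L$
exactly $K_0$ times, and we put $j(K)=0$.

\smallskip
\emph{Step 4: Case I.} We use Section~\ref{sec:kloosterman} with the modulus
$M_0$, with $\ell=\lfloor\lambda/2\rfloor$ and with $r=3L$. Note that
$\deg M_0\ge\lambda-2\rho n\ge\ell$. Let $Q_j$ be the monic polynomial for which
$[Q_j]$ is the finite part of $\fd_0+\fm_j$. It is coprime to $M_0$. For
$a\in\cA$ we take
\[
 V_i=aQ_{j(i)}R_\ell\subseteq V(\fd_0+\fm_{j(i)}).
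\]
By Step 3 all the $\phi_v$ disappear. The set $\cX$ is invariant under
$aR_\ell$, and $\cK_{M_0}(c,X+ah)=\cK_{M_0}(c/a,X/a+h)$. So the average
of~\eqref{eq:goal} over $a\in\cA$ equals
\begin{equation}\label{eq:caseI}
 \E_t\sum_{(e,g)\in\cX}\E_{a\in\cA}\,\cB_t(c/a,X/a),
\end{equation}
where now $t_i$ runs over $Q_{j(i)}R_\ell$.

If $\deg D_t>\ell/2$, then some $t_I$ with $I\ne\emptyset$ is a multiple of a
divisor of $M_0$ of degree greater than $\ell/2^{K+1}$. This is rare. Fix any
other $t$. On an orbit of $R_\ell$ in $\cX$ the unit $c$ is constant, and $X$
runs once through a coset of $R_\ell$ in $R/M_0$. By Lemma~\ref{lem:spread},
each coset arises from $O(q^{n/2}/|M_0|)$ orbits. On each coset we choose the
unit $c$ with the largest contribution in absolute value. Then
Theorem~\ref{thm:kloosterman} bounds the sum over $\cX$ by
$q^{n/2-\ell/(4r)+o(n)}$. Hence~\eqref{eq:caseI} is negligible. Since the
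quantities~\eqref{eq:goal} are nonnegative, one of them is negligible too.

\smallskip
\emph{Step 5: Case II.} Put $\fb=\sum_{v\in S_0}b_v[v]$ and
$\fa=\sum_{v\in S_0}\lceil m_v/2\rceil[v]$. We take $V_K=V(\fd_0+\fa)$ and, for
$i<K$,
\[
 V_i=V(\fd_0+\fb)\ \text{ if }j(i)=0,\qquad
 V_i=V(\fd_0+\fm_{j(i)})\ \text{ if }j(i)\ne0 .
\]
By Step 3 only the places of $S_0$ remain. We show that the average over $t_K$
vanishes, except for rare values of $t_1,\dots,t_{K-1}$.

From now on $I$ runs over the subsets of $\{1,\dots,K-1\}$. If a prime of $S_0$
divides some $g+et_I^2$, then $\Delta_t\Phi=0$. We assume that this does not
happen. Then all the indicators in $\Delta_t\Phi$ equal $1$, because $t_K$ is
divisible by the primes of $S_0$.

For $v\in S_0$ we have $\nu_v(t_I)\ge b_v$ for the $L$ nonempty sets $I$ on which
$j(i)=0$, and $\nu_v(t_I)\ge0$ for the others. Let $\varepsilon_v\ge0$ be the
total excess over these bounds, so that
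\[
 \sum_{I\ne\emptyset}\nu_v(t_I)=Lb_v+\varepsilon_v,\qquad
 \max_{I\ne\emptyset}\nu_v(t_I)\le b_v+\varepsilon_v .
\]
For each nonempty $I$ choose $i\in I$, with $j(i)\ne0$ if possible, and apply
$(*)$ to $t_I$ with the other coordinates fixed. Outside a rare event, the
excess of $t_I$, summed over $S_0$ with weights $\deg v$, is at most
$\rho n+4\rho n+1$. We may thus assume that
\begin{equation}\label{eq:excess}
 \sum_{v\in S_0}\varepsilon_v\deg v\le3\cdot2^{K}\rho n .
\end{equation}

Write $h=t_K$ and
\[
 Z=\prod_I(x+t_I^2),\quad\pi=\prod_{I\ne\emptyset}t_I,\quad
 z(h)=\prod_I(h+t_I),\quad U=\frac{z(h)^2}Z .
\]
The polynomial $z$ is additive, and replacing $x$ by $x+h^2$ replaces $Z$ by
$Z+z(h)^2$. Therefore
\[
 \Delta_t\phi_v=\psi_v\left(G\,\frac{dZ}{Z}\,\frac{U}{1+U}\right).
\]
We have $\ord_vU\ge m_v$, and $\ord_v(G\,dZ/Z)\ge-2m_v$ by~\eqref{eq:dZ}. So we
may replace $U/(1+U)$ by $U$. We may also drop the term $TN'/N$ of $G$, since
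$(TN'/N)\,dZ/Z$ has at most a simple pole at $v$. Now~\eqref{eq:dZ}
and~\eqref{eq:cartier} give
\[
 \Delta_t\phi_v=\psi_v(\Omega(h)),\qquad
 \Omega(h)=\frac{y\,x_1\,\pi\,z(h)}{NZ}\,dT .
\]
This is an additive character of $h$. Moreover,
\begin{equation}\label{eq:order}
 \ord_v\Omega(h)=-k_v+\eta_v+\sum_{I\ne\emptyset}\nu_v(t_I)+\sum_I\nu_v(h+t_I),
\end{equation}
where $\eta_v=k_v+\ord_v(yx_1\,dT/N)-\frac12\ord_vx$. As $y=ex_1^2$, we have
$\eta_P=3\ord_Px_1$ and
\[
 \eta_\infty=\lceil n/2\rceil-s-1-3\deg x_1+\tfrac12\deg x .
\]
From $2\deg x_1+1\le\deg x\le n/2-s$ and regularity we get
$0\le\eta_\infty\le3\rho n+3$.

Let $\Gamma_v\supseteq\Gamma_v'$ be the fractional ideals of the completion at
$v$ given by the conditions at $v$ which define $V(\fd_0+\fa)$ and
$V(\fd_0+\fm_0)$. By~\eqref{eq:order}, the character $\psi_v(\Omega(h))$ of
$\Gamma_v$ is trivial on $\Gamma_v'$. Counting dimensions shows that $V_K$ maps
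onto $\prod_{v\in S_0}\Gamma_v/\Gamma'_v$. It remains to find one $v\in S_0$ at
which the character is nontrivial.

Put $E_v=\eta_v+2\varepsilon_v+(\fd_0)_v+\one_{v=\infty}$. By regularity
and~\eqref{eq:excess},
\[
 \sum_{v\in S_0}E_v\deg v\le2^{K+4}\rho n=\frac\lambda{16}
 \le\frac18\sum_{v\in S_0}m_v\deg v .
\]
So $E_v\le m_v/8$ for some $v\in S_0$. At this place
$\nu_v(t_I)<m_v/2\le\nu_v(h)$ for all $I\ne\emptyset$ and $h\in\Gamma_v$. Hence
$h\mapsto z(h)/\pi$ is an additive isometry of the compact group $\Gamma_v$
into itself, and so it is a bijection. It follows that $\Omega(h)$ runs through
a fractional ideal of differentials. By~\eqref{eq:order}, the least order in
this ideal is at most $E_v-\lfloor m_v/2\rfloor<0$. The residue therefore takes
every value, and the character is nontrivial.
\end{proof}

\section{On the number of representations}\label{sec:count}

We can now count the primes of the form $F+g^2$. Formula~\eqref{eq:H} is the
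case $m=\lceil n/2\rceil$ of the following result.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. Let $q$ be
even, and let $F\in\F[T]$ be a monic nonsquare of degree $n$ such that $F'$ is
not divisible by the fourth power of a prime of degree greater than $\delta n$.
Then, for every integer $m$ with $(1/2-\delta)n\le m\le\lceil n/2\rceil$,
\[
 \#\{g\in\F[T]\mid\deg g<m,\ F+g^2\text{ is prime}\}
 =\frac{q^m}{n}+O\big(q^{m-\delta n}\big).
\]
The implied constant depends only on $q$.
\end{theorem}

\begin{proof}
With the function $\sigma$ of Theorem~\ref{thm:cancel}, put
\[
 \gamma=\frac{\sigma(1/2)}4,\qquad\theta=\frac\gamma8,\qquad
 \delta=\min\left(\frac\theta4,\frac{\sigma(\theta)}{10}\right).
\]
Write $F=g_0^2+TN^2$. Then $N\ne0$, and the repeated prime factors of $N$ have
degree at most $\delta n$. We count the primes among the polynomials
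$f_g=g^2+TN^2$ with $g\in g_0+R_m$. None of them is a square, so $O(q^{n/3})$ of
them are proper prime powers. The identity
$\Lambda(f)=-\sum_{d\mid f}\mu(d)\deg d$ gives
\[
 \sum_g\Lambda(f_g)=-\sum_{r=1}^nr\,\Sigma_r,\qquad
 \Sigma_r=\sum_{d\in\cM_r}\mu(d)\,\#\{g\in g_0+R_m : d\mid f_g\}.
\]
For squarefree $d$, the condition $d\mid f_g$ defines a single class $g_d$
modulo $d$. Hence $\Sigma_r=q^{m-r}\sum_{d\in\cM_r}\mu(d)$ for $r\le m$. This is
$-q^m$ for $r=1$ and zero for $2\le r\le m$, so these terms contribute exactly
$q^m$. It is now enough to show that $|\Sigma_r|\le q^{m-3\delta n+o(n)}$ for
$r>m$.

\smallskip
\emph{The range $m<r\le(1/2+\theta)n$.} Put $\ee(\xi)=\psi_\infty(\xi\,dT)$.
This is an additive character which is trivial on $R$ and on the elements of
degree at most $-2$. By orthogonality,
\[
 \Sigma_r=\E_{w\in R_{r-m}}\sum_{d\in\cM_r}\mu(d)\,
 \ee\left(\frac{w(g_0+g_d)}{d}\right).
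\]
Write a squarefree $d$ as $A^2+TB^2$, and let a bar denote an inverse modulo the
denominator. We have $Bg_d\equiv NA\pmod d$ and $d\equiv A^2\pmod B$. The
reciprocity law $\bar B/d+\bar d/B\equiv1/(Bd)\pmod R$ therefore gives
\[
 \ee\left(\frac{w(g_0+g_d)}{d}\right)
 =\ee\left(\frac{wN\bar A}{B}\right)\ee(\xi),\qquad
 \xi=\frac{wg_0}{d}+\frac{wNA}{Bd}.
\]
Write $B=MB_2$, where $M$ is now the product of the primes which divide $B$
exactly once. There are $O(q^{j/2})$ squarefull polynomials of degree $j$. So the
$d$ with $\deg B<(1/2-\gamma)r$ or $\deg B_2>\gamma r$ contribute
$O(q^{(1-\gamma/2)r})$.

Fix any other $B$. By the Chinese remainder theorem,
\[
 \ee\left(\frac{wN\bar A}{B}\right)
 =\Psi_M\left(\frac{c_0}{A^2}\right)
 \ee\left(\frac{wN\overline{AM}}{B_2}\right),\qquad
 c_0=\left(\frac{wN}{B'}\right)^2 .
\]
The sum over $A$ is a sum over $\cP(r,0,B)$. Let
$\fd=[B_2]+\lceil\gamma r\rceil[\infty]$, and replace $A$ by $A+h^2$ with
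$h\in V(\fd)$. The factor with denominator $B_2$ does not change. The polynomial
$d$ becomes $d+h^4$, and $\xi$ changes by a rational function of degree at most
\[
 \deg w+n/2+2\deg h-r-\deg B\le\delta n-1-\gamma r\le-2 .
\]
So $\ee(\xi)$ does not change either. We apply Theorem~\ref{thm:cancel} with the
parameter $1/2$, taking as weight the product of these two factors, and zero if
$\gcd(A,B_2)\ne1$. It shows that the sum over $A$ is $O(q^{(1/2-4\gamma)r})$.
Summing over $B$, we get
\[
 \Sigma_r=O\big(q^{(1-\gamma/2)r}\big)=O\big(q^{(1/2-\theta)n}\big)
 =O\big(q^{m-3\delta n}\big).
\]

\smallskip
\emph{The range $r>(1/2+\theta)n$.} Let $f_g=de$ with $d\in\cM_r$ squarefree.
Write
\[
 D=\gcd(d,e),\qquad d=Dd_1,\qquad e=Du^2e_1,\qquad Q=Du,
\]
with $u$ and $e_1$ monic and $e_1$ squarefree. Then $f_g=Q^2f_1$, where
$f_1=d_1e_1$ is squarefree. Hence $g=Qg_1$, $N=QN_1$ and $f_1=g_1^2+TN_1^2$.
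Also $\gcd(d_1,Q)=1$ and $\mu(d)=\mu(D)\mu(e_1)\mu(f_1)$. These steps can be
reversed, so
\[
 \Sigma_r=\sum_{Du\mid N}\mu(D)\sum_{(e_1,g_1)\in\cP(n_1,s_1,N_1)}
 \omega(e_1,g_1)\,\mu(f_1),
\]
where $n_1=n-2\deg Q$, $s_1=n-r-\deg(Du^2)\le(1/2-\theta)n_1$ and
\[
 \omega(e_1,g_1)=\mu(e_1)\,\one_{\gcd(f_1/e_1,Q)=1}\,\one_{Qg_1\in g_0+R_m}.
\]
There are $q^{o(n)}$ choices of $D$ and $u$. If $\deg Q>3\delta n$, then at most
$q^{m-3\delta n}$ values of $g$ are divisible by $Q$, and the trivial bound is
enough. Otherwise, $\omega$ is invariant under $V(\fd)$ for
$\fd=[Q]+\lceil\delta n\rceil[\infty]$, and
$\deg\fd\le4\delta n+1\le\sigma(\theta)n_1$. The repeated prime factors of $N_1$
also have degree at most $\sigma(\theta)n_1$. By Theorem~\ref{thm:cancel} with
$c_0=0$, the inner sum is
$O(q^{(1/2-\sigma(\theta))n})=O(q^{m-3\delta n})$.
\end{proof}

The hypothesis on $F'$ is used only in the last range. A large repeated prime
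factor of $N$ cannot be removed by differencing, and Lemma~\ref{lem:moment}
requires a squarefree modulus. We expect the hypothesis to be unnecessary. It
can always be met by changing one coefficient of bounded index, which gives a
statement without exceptions.

\begin{corollary}
There is an absolute constant $C$ such that, for every even $q$, every monic
$F\in\F[T]$ of sufficiently large degree $n$ can be written as $F=P+g^2+T^a$,
where $P$ is a prime of degree $n$ and $a\le C$.
\end{corollary}

\begin{proof}
Let $F'=N^2$. The derivative of $F+T^{2j+1}$ is $(N+T^j)^2$. If $N'=0$, then
$N+T$ is squarefree, and Theorem~\ref{thm:main} applies with $j=1$.

Otherwise, let $j$ run over the first $\lceil1/\delta\rceil$ even natural
numbers. The polynomials $N+T^j$ are nonzero, and their repeated prime factors
divide $N'$. There are fewer than $1/\delta$ prime factors of $N'$ of degree
greater than $\delta n$. For large $n$, each of them divides at most one of the
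$N+T^j$. So Theorem~\ref{thm:main} applies to $F+T^{2j+1}$ for one of these $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPP} R. Br\"unner, A. Perelli and J. Pintz,
\emph{The exceptional set for the sum of a prime and a square},
Acta Math. Hungar. \textbf{53} (1989), 347--365.

\bibitem{Burgess} D. A. Burgess,
\emph{On character sums and primitive roots},
Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.

\bibitem{Car} M. Car,
\emph{Sommes d'un carr\'e et d'un polyn\^ome irr\'eductible dans $\F[X]$},
Ann. Fac. Sci. Toulouse Math. (5) \textbf{6} (1984), 185--213.

\bibitem{Carmon} D. Carmon,
\emph{The autocorrelation of the M\"obius function and Chowla's conjecture for
the rational function field in characteristic $2$},
Philos. Trans. Roy. Soc. A \textbf{373} (2015); arXiv:1409.3694.

\bibitem{CCG} B. Conrad, K. Conrad and R. Gross,
\emph{Prime specialization in genus $0$},
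Trans. Amer. Math. Soc. \textbf{360} (2008), 2867--2908.

\bibitem{DH} H. Davenport and H. Heilbronn,
\emph{Note on a result in the additive theory of numbers},
Proc. London Math. Soc. (2) \textbf{43} (1937), 142--151.

\bibitem{FI} J. B. Friedlander and H. Iwaniec,
\emph{Incomplete Kloosterman sums and a divisor problem},
Ann. of Math. (2) \textbf{121} (1985), 319--350.

\bibitem{GR} S. W. Graham and C. J. Ringrose,
\emph{Lower bounds for least quadratic nonresidues},
Analytic number theory (Allerton Park, 1989), Progr. Math. \textbf{85},
Birkh\"auser, 1990, 269--309.

\bibitem{HL} G. H. Hardy and J. E. Littlewood,
\emph{Some problems of `Partitio numerorum'; III: On the expression of a number
as a sum of primes}, Acta Math. \textbf{44} (1923), 1--70.

\bibitem{Hooley} C. Hooley,
\emph{On the number of divisors of quadratic polynomials},
Acta Math. \textbf{110} (1963), 97--114.

\bibitem{Miech} R. J. Miech,
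\emph{On the equation $n=p+x^2$},
Trans. Amer. Math. Soc. \textbf{130} (1968), 494--512.

\bibitem{Rosen} M. Rosen,
\emph{Number theory in function fields},
Graduate Texts in Mathematics \textbf{210}, Springer, 2002.

\bibitem{SS1} W. Sawin and M. Shusterman,
\emph{On the Chowla and twin primes conjectures over $\F[T]$},
Ann. of Math. (2) \textbf{196} (2022), 457--506.

\bibitem{SS2} W. Sawin and M. Shusterman,
\emph{M\"obius cancellation on polynomial sequences and the quadratic
Bateman--Horn conjecture over function fields},
Invent. Math. \textbf{229} (2022), 751--927.

\bibitem{Swan} R. G. Swan,
\emph{Factorization of polynomials over finite fields},
Pacific J. Math. \textbf{12} (1962), 1099--1106.

\end{thebibliography}

\end{document}
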